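\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\z}{{\bf z}}
\newcommand{\uu}{{\bf u}}
\newcommand{\Qb}{\bar{\bf Q}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}~}
\newcommand{\pf}[1]{\par\medskip\noindent{\sl #1}~}

\begin{document}
\title{Uniform Bounds with the Exact Exponent for Decomposable Form Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Let $F\in{\bf Z}[X_0,\dots,X_m]$ be a decomposable form of degree $q$, that is, a product of $q$ linear forms with algebraic coefficients. The inequality
\begin{equation}
0<|F(\x)|\le \max_i|x_i|^{\nu}\quad\text{in }\x\in{\bf Z}^{m+1}
\end{equation}
has a critical exponent $\nu(F)$: it has finitely many solutions for $\nu<\nu(F)$ and infinitely many for $\nu>\nu(F)$. Improving on Schmidt [Sch] and Schlickewei [Schl], Gy\H ory and Ru [GyR] showed that $\nu(F)\ge q-2m$ when the linear factors are in general position. Their main theorem, proved over number fields, allows the form to vary. It says that if forms $F_n$ of this kind split over one number field and $\nu<q-2m$, then there is no sequence of solutions $\x_n$ with $h(\x_n)\to\infty$ and $h(F_n)=o(h(\x_n))$.

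Chen and Ru [CR] and Liu [Liu] studied the wider class of non-degenerate forms, for which Liu proved $\nu(F)\ge1$. Ji, Yan and Yu [JYY] and Quang [Q] extended the theorem on sequences to factors of higher degree, keeping the condition $h(F_n)=o(h(\x_n))$. For factors of degree at most $d$ in general position, the range in [Q] is $\nu<q-d(m/2+1)^2$. For a fixed form, the sharp range $\nu<q-2md$ follows from recent work of Ru and Wang [RW]. Moving targets of non-negligible height have been considered for Roth's theorem (see [V] and the discussion in [BG, \S6.5]) and for truncations of lacunary series [LH].

In this paper we remove the general position hypothesis from the theorem of Gy\H ory and Ru, replace $q-2m$ by the exact exponent of each form, and weaken the height condition. Over ${\bf Z}$ our result (Theorem 1) reads
\[
|F(\x)|\gg \max_i|x_i|^{\nu(F)-\epsilon}\,H(F)^{-C/\epsilon}\qquad\text{whenever }F(\x)\ne0,
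\]
uniformly for all $F$ of degree $q$ which split over a given number field. Here $C$ is effectively computable and depends only on $q$ and $m$. The resulting theorem on sequences (Theorem 2) holds up to the critical exponent, and needs only that $h(F_n)$ be at most a small effective multiple of $h(\x_n)$. Section 4 contains applications to equations and resultants (Theorems 3, 4). In Section 5 we prove an estimate of the same shape for arbitrary forms (Theorem 5). It improves the range of [Q] to $\nu<q-2md$, again under the weaker height condition.

\section{Notation and statement of the main results}
Let $K$ be a number field. For a place $v$ of $K$, let $\|\ \|_v$ be the $[K_v:{\bf Q}_v]$-th power of the absolute value extending the usual one on ${\bf Q}$, so that the product formula holds. Let $S$ be a finite set of places containing the archimedean ones, $O_S$ the ring of $S$-integers, and $N_S(\alpha)=\prod_{v\in S}\|\alpha\|_v$. For a non-zero vector $\x$ over $K$ put $\|\x\|_v=\max_i\|x_i\|_v$ and
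\[
H_S(\x)=\prod_{v\in S}\|\x\|_v,\qquad H(\x)=\prod_{v}\|\x\|_v,\qquad h(\x)=\frac{\log H(\x)}{[K:{\bf Q}]}.
\]
The heights of a polynomial are those of its vector of coefficients. For $S$-integral vectors we have $1\le H(\x)\le H_S(\x)$.

Two vectors are {\sl $O_S^*$-proportional} if one is an $S$-unit times the other. By Dirichlet's unit theorem, each non-zero $\x\in O_S^{m+1}$ is $O_S^*$-proportional to a vector $\x'$ with $H(1,\x')\ll H_S(\x)$. So there are only finitely many classes of bounded $S$-height.

Let $q,m\ge1$, and let $F\in O_S[X_0,\dots,X_m]$ be a decomposable form of degree $q$. For $c>0$ we consider
\begin{equation}\label{ineq}
0<N_S(F(\x))\le cH_S(\x)^{\nu}\quad\text{in }\x\in O_S^{m+1},
\end{equation}
and we define
\[
\nu(F)=\liminf\frac{\log N_S(F(\x))}{\log H_S(\x)}\qquad\bigl(\x\in O_S^{m+1},\ F(\x)\ne0,\ H_S(\x)\to\infty\bigr).
\]
Then $0\le\nu(F)\le q$. Inequality \eqref{ineq} has finitely many classes of solutions if $\nu<\nu(F)$, and infinitely many if $\nu>\nu(F)$. Throughout, $G$ is a finite extension of $K$.

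\head{Theorem 1.}{\sl There is an effectively computable $C\ge1$, depending only on $q$ and $m$, with the following property. For $0<\epsilon\le1$ there is $c_1=c_1(q,m,K,S,G,\epsilon)>0$ such that
\begin{equation}\label{main}
N_S(F(\x))\ge c_1H_S(\x)^{\nu(F)-\epsilon}H(F)^{-C/\epsilon}
\end{equation}
for every form $F\in O_S[X_0,\dots,X_m]$ of degree $q$ which splits into linear factors over $G$, and every $\x\in O_S^{m+1}$ with $F(\x)\neq0$.

In particular, if $0<\delta\le1$ and $\nu\le\nu(F)-\delta$, then all solutions of \eqref{ineq} satisfy
\begin{equation}\label{poly}
H_S(\x)\le c_2H(F)^{4C/\delta^2},\qquad c_2=c_2(q,m,K,S,G,\delta,c).
\end{equation}}

\head{Theorem 2.}{\sl Let $c>0$, $\nu\in{\bf R}$ and $0<\delta\le1$. Let $F_1,F_2,\ldots\in O_S[X_0,\dots,X_m]$ be forms of degree $q$ which split into linear factors over $G$ and satisfy $\nu(F_n)\ge\nu+\delta$. Then no infinite sequence of pairwise $O_S^*$-nonproportional $\x_n\in O_S^{m+1}$ satisfies both
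\begin{equation}\label{seq}
0<N_S(F_n(\x_n))\le cH_S(\x_n)^{\nu}\quad\text{for all }n
\end{equation}
and
\begin{equation}\label{small}
h(F_n)\le\frac{\delta^2}{5C}\,h(\x_n)\quad\text{for all large $n$, in case }h(\x_n)\to\infty.
\end{equation}}

\head{Remark 1.}Every lower bound for $\nu(F)$ which is known for single forms now carries over to sequences. The bound $\nu(F)\ge q-2m$ gives Theorem 2 of [GyR], with \eqref{small} in place of $h(F_n)=o(h(\x_n))$. A diagonal argument applied to the theorem of [GyR] also gives a bound polynomial in $H(F)$ for $\nu<q-2m$. However, its exponent is ineffective and may depend on $K$, $S$ and $G$.

\head{Remark 2.}Apart from the endpoint, the range of $\nu$ is best possible for every sequence of forms. Suppose that $\nu(F_n)<\nu<q$ for all $n$. Then each inequality \eqref{seq} has solutions with $H_S(\x_n)$ arbitrarily large, hence with $h(\x_n)$ arbitrarily large (see the proof of Theorem 2). So one can even achieve $h(F_n)=o(h(\x_n))$.

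\head{Remark 3.}A power of $H(F)$ must be lost. Take $K=G={\bf Q}$, $S=\{\infty,2,3\}$, $0<\delta<1$ and $k$ large. Let $e$ be minimal with $3^e\ge2^{\delta k}$, and let $b\equiv2^k \pmod{3^e}$ with $0<b<3^e$. For $F=X_0X_1(X_0-bX_1)$ and $\x=(2^k,1)$ we have
\[
\nu(F)\ge1,\qquad 0<N_S(F(\x))\le H_S(\x)^{1-\delta},\qquad H(F)<3H_S(\x)^\delta .
\]
Hence the exponent in \eqref{poly} cannot be smaller than $1/\delta$. We have not been able to close the gap between $\delta^{-1}$ and $\delta^{-2}$. The constants $c_1,c_2$ are ineffective. Making them independent of $G$ would bound the solutions of all Thue equations $F(x,y)=1$ of a given degree by a power of $H(F)$, which is an open problem.

\section{Proof of Theorems 1 and 2}
We attach to a solution a subspace $U$ of linear forms, taken from the filtration of Faltings and W\"ustholz [FW]. We show that $U$ vanishes at the solution. Here, as in Ru and Vojta [RV], we multiply by monomials in the moving coefficients. Lemmas 2 and 3 control the degree of these monomials, whatever algebraic relations may hold among the coefficients and the solution. We then freeze the form and construct, in the zero space of $U$, infinitely many points which are almost as good as the given solution.

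We may assume that $G/K$ is Galois. Let $T$ be the set of places of $G$ above $S$, and $O_T$ the ring of $T$-integers. For a place $w$ of $G$ put $|\ |_w=\|\ \|_w^{1/[G:K]}$. Then $\prod_{w|v}|\alpha|_w=\|\alpha\|_v$ for $\alpha\in K$, and $H(\y)=\prod_w|\y|_w$ extends $H$ to vectors over $G$. We call a quantity {\sl controlled} if its absolute value is at most an effectively computable function of $q$ and $m$.

We use three known results: the subspace theorem, the adelic form of Minkowski's second theorem, and a theorem on spaces of matrices.

\head{Theorem A}(Schmidt, Schlickewei; see [BG, Ch.~7]). {\sl For $w\in T$ let $l_{w,1},\dots,l_{w,N}$ be independent linear forms in $N$ variables over $G$, and let $\epsilon>0$. Then, for all $\y\in G^N$ outside finitely many proper subspaces,
\[
\prod_{w\in T}\prod_{i=1}^N\frac{|l_{w,i}(\y)|_w}{|\y|_w}\gg H(\y)^{-N-\epsilon}.
\]}

\head{Theorem B}([BV]; see [BG, App.~C]). {\sl Put $\kappa_w=[G_w:{\bf R}]/[G:{\bf Q}]$ for archimedean $w$, and $\kappa_w=0$ otherwise. For $w\in T$ let ${\bf e}_{w,1},\dots,{\bf e}_{w,N}$ be a basis of $G^N$ and let $B_{w,1},\dots,B_{w,N}>0$. Then there are independent $\y_1,\dots,\y_N\in O_T^N$ and numbers $0<\lambda_1\le\dots\le\lambda_N$ such that
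\[
\y_i=\sum_k\zeta_{i,w,k}{\bf e}_{w,k},\quad |\zeta_{i,w,k}|_w\le\lambda_i^{\kappa_w}B_{w,k},\quad \lambda_1\cdots\lambda_N\prod_{w,k}B_{w,k}\ll1 .
\]
The implied constant does not depend on the $B_{w,k}$.}

\head{Theorem C}([IQS]; see also [DM]). {\sl Let $\mathcal B$ be a linear space of $N\times N$ matrices over $G$. Suppose that for every subspace $X'\subset G^N$, the span $\mathcal BX'$ of the images of $X'$ has dimension at least $\dim X'$. Then $\mathcal B\otimes{\rm Mat}_k(G)$ contains an invertible matrix for some $1\le k\le N+1$.}

\bigskip
Fix a non-principal ultrafilter on the positive integers. The words ``almost all $n$'' and the symbol $\lim$ refer to it. Given real numbers $\ell_n\to\infty$, let $\mathcal R$ be the set of sequences $y=(y_n)$ in $G$ with $\lim\ell_n^{-1}\log H(1,y_n)<\infty$. Two sequences are identified if they agree for almost all $n$. Then $\mathcal R$ is a field containing $G$, and for $w\in T$
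\[
\ord_wy=-\lim\ell_n^{-1}\log|y_n|_w
\]
is a valuation of $\mathcal R$ which is trivial on $G$. Spans and dimensions in $\mathcal R$ are taken over $G$.

\head{Lemma 1.}{\sl Let $W\neq0$ be the span of $y^{(1)},\dots,y^{(N)}\in\mathcal R$, and suppose that
\[
\lim\ell_n^{-1}\sum_{w\notin T}\log\max_i|y^{(i)}_n|_w\le b.
\]
For $w\in T$ and $t>0$ let $W_w(t)$ be a subspace of $W$, piecewise constant in $t$. Suppose that $\ord_w\ge-b_w$ on $W$ and $\ord_w\ge t-b_w$ on $W_w(t)$. Then
\[
\frac1{\dim W}\sum_{w\in T}\int_0^\infty\dim W_w(t)\,dt\le b+\sum_{w\in T}b_w .
\]}

\pf{Proof.}After discarding some $y^{(i)}$ we may assume that $\y=(y^{(1)},\dots,y^{(N)})$ is a basis of $W$. Then any given proper subspace of $G^N$ is avoided by $\y_n$ for almost all $n$. The sets $\{y\in W:\ord_wy\ge t\}$ form a chain of subspaces. Choose a basis $l_{w,1}(\y),\dots,l_{w,N}(\y)$ of $W$ containing a basis of each of them. Then
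\[
\int_0^\infty\dim W_w(t)\,dt\le\sum_i\bigl(\ord_wl_{w,i}(\y)+b_w\bigr).
\]
Theorem A gives $\sum_{w\in T}\sum_i\ord_wl_{w,i}(\y)\le Nb+\epsilon\lim\ell_n^{-1}\log H(\y_n)$ for every $\epsilon>0$. The last limit is finite, and the lemma follows. \hfill Q.E.D.

\bigskip
Given $a_1,\dots,a_r\in\mathcal R$, let $A_s$ be the span of their monomials of degree at most $s$. The next lemma is a form of Macaulay's bound on the growth of Hilbert functions.

\head{Lemma 2.}{\sl For every finite-dimensional subspace $M\subset\mathcal R$ and all integers $s,k\ge1$,
\[
\dim A_sM\ge(1-kr/s)\dim A_{s+k}M .
\]}

\pf{Proof.}Let $y_1,\dots,y_N$ span $M$, and put $a_0=1$. The products $a_0^{\mu_0}\cdots a_r^{\mu_r}y_i$ of degree $\sum\mu_j=s$ span $A_sM$. Order the pairs $(i,\mu)$ lexicographically. Call a pair standard if its product is not in the span of the earlier products of the same degree. There are $D_s=\dim A_sM$ standard pairs of degree $s$.

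A linear relation can be multiplied by $a_j$. Hence lowering a positive $\mu_j$ by one turns a standard pair into a standard pair. Summing over standard pairs, we get
\[
sD_s=\sum_{\text{degree }s}\ \sum_{j=0}^r\mu_j\le\sum_{\text{degree }s-1}\ \sum_{j=0}^r(\mu_j+1)=(s+r)D_{s-1}.
\]
Thus $D_{s'}\ge(1-r/s)D_{s'+1}$ for all $s'\ge s$, which gives the lemma. \hfill Q.E.D.

\head{Lemma 3.}{\sl Let $U$ be a $G$-vector space with $1\le\dim U\le m+1$. Let $Z_I$ be subspaces of $U$, indexed by the non-empty sets $I\subset\{1,\dots,q\}$. Let $\mathcal P$ be the polyhedron of all $(\gamma_I)$ with $\gamma_I\ge0$ and
\begin{equation}\label{P}
\sum_I\gamma_I\dim\bigl(Z_I/(Z_I\cap U')\bigr)\ge\dim(U/U')\quad\text{for all subspaces }U'\subset U .
\end{equation}
Then $\mathcal P$ has a controlled number of vertices. For each vertex $(\gamma_I)$ there are a controlled integer $N\ge1$ and sets $\mathcal S_I\subset{\bf Z}^N$ of vectors with controlled entries such that
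\[
\#\mathcal S_I\le N\gamma_I,\qquad U\otimes G^N=\sum_I\sum_{{\bf g}\in\mathcal S_I}Z_I\otimes{\bf g}.
\]}

\pf{Proof.}All coefficients in \eqref{P} are integers between $0$ and $m+1$. So the number of vertices is controlled, and at a vertex $\gamma_I=g_I/g$ with controlled integers $g_I\ge0$, $g\ge1$. Put
\[
X=\bigoplus_IZ_I\otimes G^{g_I},\qquad Y=U\otimes G^g .
\]
Let $\mathcal B_0$ be the space of maps $\sum_I\iota_I\otimes\psi_I:X\to Y$, where $\iota_I:Z_I\to U$ is the inclusion and $\psi_I:G^{g_I}\to G^g$ is any linear map.

Let $X'\subset X$ be a subspace. View $X$ as a direct sum of copies of the $Z_I$, and let $U'\subset U$ be spanned by all components of all vectors in $X'$. Then $\mathcal B_0X'=U'\otimes G^g$ and $X'\subset\bigoplus_I(Z_I\cap U')\otimes G^{g_I}$. By \eqref{P},
\[
\codim X'\ge\codim\mathcal B_0X'.
\]
In particular $\dim X\ge\dim Y$. Take a space $Y_0$ of dimension $\dim X-\dim Y$. Then the space $\mathcal B_0\oplus{\rm Hom}(X,Y_0)$ of maps $X\to Y\oplus Y_0$ satisfies the hypothesis of Theorem C.

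Hence, for a controlled $k$, there are maps $\psi_I:G^{kg_I}\to G^{kg}$ for which $\sum\iota_I\otimes\psi_I$ is onto $U\otimes G^{kg}$. So some maximal minor of this map is a non-zero polynomial of controlled degree in the entries of the $\psi_I$. We can therefore take these entries to be controlled integers. Put $N=kg$, and let $\mathcal S_I$ be the set of columns of $\psi_I$. \hfill Q.E.D.

\pf{Proof of Theorem 1.}Inequality \eqref{poly} follows from \eqref{main} with $\epsilon=\delta/2$. Suppose that \eqref{main} fails for some $C$ and $\epsilon$. Then there are $F_n$ and $\x_n$ with
\[
1\le N_S(F_n(\x_n))<n^{-1}H_S(\x_n)^{\nu(F_n)-\epsilon}H(F_n)^{-C/\epsilon}.
\]
Since $\nu(F_n)\le q$, we have $\ell_n:=\log H_S(\x_n)\to\infty$, and the limits
\[
\nu_0=\lim\ell_n^{-1}\log N_S(F_n(\x_n)),\qquad\eta_0=\lim\ell_n^{-1}\log H(F_n)
\]
are finite. They satisfy $\nu_0+\epsilon+C\eta_0/\epsilon\le\lim\nu(F_n)$. We shall find a controlled $C_0\ge1$ such that
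\begin{equation}\label{goal}
\lim\nu(F_n)\le\nu_0+C_0\Bigl(\frac1s+s\eta_0\Bigr)\quad\text{for every integer }s\ge C_0 .
\end{equation}
For $s=\lceil2C_0/\epsilon\rceil$ this is a contradiction if $C\ge3C_0^2$. So \eqref{goal} proves the theorem.

After multiplying $\x_n$ by an $S$-unit, we may assume that the $\x_n$ define a vector $\x\in\mathcal R^{m+1}$. Put $\xi_w=-\min_i\ord_wx_i$, so that $\sum_{w\in T}\xi_w=1$. From now on we usually omit the index $n$.

Write $F=fL_1\cdots L_q$, where each linear form $L_j$ has leading coefficient $1$ in the lexicographic order. Then $f$ is a coefficient of $F$, so $N_S(f)\ge1$. Also $\prod_jH(L_j)\ll H(F)$ by [BG, \S1.6]. Put
\[
c_{w,j}=\max\bigl(0,\ \xi_w+\ord_wL_j(\x)\bigr)\qquad(w\in T,\ 1\le j\le q).
\]
Since $N_S(f)\ge1$,
\begin{equation}\label{sumc}
\sum_{w,j}c_{w,j}\ge q-\nu_0 .
\end{equation}
For each $\sigma\in{\rm Gal}(G/K)$ there is a permutation $\pi$ with $\sigma L_j=L_{\pi(j)}$ for almost all $n$. As $\x_n$ is defined over $K$,
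\begin{equation}\label{gal}
c_{\sigma w,\pi(j)}=c_{w,j}.
\end{equation}

\pf{Step 1. The subspace $U$.}Let $V$ be the space of linear forms in $X_0,\dots,X_m$, for the moment over $\Qb$. Let $V_I$ be the span of the $L_j$ with $j\in I$, and put $I(w,t)=\{j:c_{w,j}>t\}$. For $I\ne\emptyset$ let $c_I$ be the sum over $w\in T$ of the lengths of the intervals $\{t>0:I(w,t)=I\}$. For a subspace $U'\subset V$ put
\[
\wt U'=\sum_{w\in T}\int_0^\infty\dim(U'\cap V_{I(w,t)})\,dt=\sum_Ic_I\dim(U'\cap V_I).
\]

Let $\theta>1$ be a number to be fixed below. We have
\[
\wt(U'+U'')+\wt(U'\cap U'')\ge\wt U'+\wt U''.
\]
So the subspaces maximizing $\wt U'-\theta\dim U'$ are closed under intersection. Let $U=U_n$ be the smallest of them. By \eqref{gal} it is Galois stable, hence defined over $K$.

We need a bound for the height of $U$ (bounds of this kind also occur in [EF 2]). No other subspace has the same values of $\dim U$ and of all $\dim(U\cap V_I)$. Let $u_1,u_2,\dots$ be the basis of $U$ in reduced echelon form, and let ${\bf l}$ be the vector of all coefficients of the $L_j$. Each coefficient $\rho$ of a $u_i$ is then the only solution in $\Qb$ of a first-order condition $\Psi(\rho,{\bf l})$. This condition comes from an explicit finite list depending only on $q$ and $m$.

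By effective elimination of quantifiers for algebraically closed fields, $\Psi$ is a Boolean combination of equations $P(\rho,{\bf l})=0$, where the $P$ have controlled degrees and controlled integer coefficients. Some $P(\cdot,{\bf l})$ is a non-zero polynomial vanishing at $\rho$, since otherwise all but finitely many elements of $\Qb$ would satisfy $\Psi$. So $h(1,\rho)$ is at most a controlled multiple of $h(F)+1$.

From now on, spaces of linear forms are taken over $G$. Put $Z_I=U\cap V_I$. The maximizing property of $U$ says two things. First, $(c_I/\theta)$ satisfies \eqref{P}. Second,
\begin{equation}\label{above}
\wt U'-\wt U\le\theta\dim(U'/U)\quad\text{for all }U'\supset U .
\end{equation}
Choose bases $z_{I,1},z_{I,2},\dots$ of the $Z_I$ by Cramer's rule. Let $a_1,\dots,a_r$ be the following numbers, those in (ii)--(iv) again being chosen by Cramer's rule:

\smallskip
(i) the coefficients of the $u_i$;

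(ii) coefficients expressing each $z_{I,k}$ through the $u_i$, and also through the $L_j$ with $j\in I$;

(iii) for each $I$ with $U+V_I=V$, coefficients expressing $X_0,\dots,X_m$ through the $u_i$ and the $L_j$ with $j\in I$;

(iv) if $U\ne0$, for each vertex in Lemma 3, coefficients expressing every $u_i\otimes{\bf e}$, where ${\bf e}$ is a unit vector of $G^N$, through the $z_{I,k}\otimes{\bf g}$ with ${\bf g}\in\mathcal S_I$.

\smallskip
The dimensions, the polyhedron and the sets $\mathcal S_I$ range over a finite set, so they are the same for almost all $n$. All linear systems involved have controlled size. Hence the $a_i$ are elements of $\mathcal R$, and there is a controlled $C_1\ge1$, independent of $\theta$, with
\begin{equation}\label{C1}
r\le C_1,\qquad\eta:=\lim\ell_n^{-1}\log H(1,a_1,\dots,a_r)\le C_1\eta_0 .
\end{equation}
For $w\in T$ put $\alpha_w=\max(0,-\ord_wa_1,\dots,-\ord_wa_r)$. The contribution to $\eta$ of the places outside $T$ is $\alpha=\eta-\sum_{w\in T}\alpha_w\ge0$. We now take an integer $s\ge4C_1$ and fix
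\begin{equation}\label{theta}
\theta=(1+4C_1/s)(1+4sC_1\eta_0)+1/s .
\end{equation}

\pf{Step 2. The forms in $U$ vanish at $\x$.}Let $M\subset\mathcal R$ be the span of the $u_i(\x)$, and let $M_I$ be the span of the $z_{I,k}(\x)$, with $M_\emptyset=0$. Suppose that $M\ne0$. For a vertex $(\gamma_I)$ of $\mathcal P$, evaluate the identities (iv) at $\x$ and multiply by $A_s$. This gives, inside $\mathcal R^N$,
\[
A_sM\otimes G^N\subset\sum_I\sum_{{\bf g}\in\mathcal S_I}A_{s+1}M_I\otimes{\bf g}.
\]
Hence $\dim A_sM\le\sum_I\gamma_I\dim A_{s+1}M_I$. The right side attains its minimum over $\mathcal P$ at a vertex, and $(c_I/\theta)\in\mathcal P$. Therefore
\begin{equation}\label{dims}
\theta\dim A_sM\le\sum_Ic_I\dim A_{s+1}M_I .
\end{equation}

Apply Lemma 1 with $W=A_{s+2}M$ and $W_w(t)=A_{s+1}M_{I(w,t)}$. By (ii), $W_w(t)\subset W$. For $j\in I(w,t)$ we have $\ord_wL_j(\x)>t-\xi_w$. So by (i) and (ii) we may take $b_w=\xi_w+(s+3)\alpha_w$. As the $\x_n$ are $S$-integral, we may take $b=(s+3)\alpha$. With \eqref{dims} and Lemma 2 we obtain
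\[
\theta(1-2r/s)\le1+(s+3)\eta .
\]
Since $(1-2r/s)^{-1}\le1+4C_1/s$ and $s+3\le4s$, this contradicts \eqref{theta}. So $M=0$, that is, $U_n$ vanishes at $\x_n$ for almost all $n$.

In particular $U\neq V$. Let $t_w$ be the least $t\ge0$ with $U+V_{I(w,t)}\ne V$. It is the same for almost all $n$, and $t_{\sigma w}=t_w$ by \eqref{gal}. If $0\le t<t_w$, then (iii) gives $-\xi_w=\min_i\ord_wx_i\ge t-\xi_w-\alpha_w$. Thus $t_w\le\alpha_w$, and
\begin{equation}\label{tau}
\tau:=\sum_{w\in T}t_w\le\eta<\theta .
\end{equation}

\pf{Step 3. Independent points for one form.}Fix any of the almost all $n$ for which the above holds. In Steps 3 and 4 the form $F=F_n$ is fixed. Let $E\subset K^{m+1}$ be the zero space of $U$, and put $N=\dim E$. Since $\x_n\in E$, the form $F$ does not vanish identically on $E$. We identify $E$ with $K^N$ by means of a basis lying in $O_S^{m+1}$.

Let $\theta'>\theta$ and $\beta=\theta'/\#T$, and let $Q$ be a large real number. Implied constants may now depend on everything except $Q$. We claim that there are $N$ independent vectors $\y\in O_S^N$ with
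\begin{equation}\label{box}
|\y|_w\ll Q^{\beta-t_w},\qquad|L_j(\y)|_w\ll Q^{\beta-c_{w,j}}\qquad(w\in T,\ 1\le j\le q).
\end{equation}
This is an instance of the relation between filtrations and successive minima found in [FW]. We include a proof.

For $t\ge0$ let $E_{w,t}\subset G^N$ be the zero space of $U+V_{I(w,t)}$. It increases with $t$, is non-zero exactly for $t\ge t_w$, and equals $G^N$ for $t\ge t^*:=\max_{w,j}c_{w,j}$. Choose a basis ${\bf e}_{w,k}$ of $G^N$ and numbers $t_{w,k}\ge t_w$ such that each $E_{w,t}$ is spanned by the ${\bf e}_{w,k}$ with $t_{w,k}\le t$. Apply Theorem B with $B_{w,k}=Q^{\beta-t_{w,k}}$.

Suppose that $\lambda_N>1$ for a sequence of values $Q\to\infty$. The linear form $\phi(\y)=\det(\y_1,\dots,\y_{N-1},\y)$ is non-zero and has coefficients in $O_T$. It satisfies $|\phi({\bf e}_{w,k})|_w\ll D_w/B_{w,k}$, where
\[
D_w=(\lambda_1\cdots\lambda_{N-1})^{\kappa_w}\prod_kB_{w,k},\qquad\prod_{w\in T}D_w\ll\lambda_N^{-1}<1 .
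\]
After multiplying $\phi$ by a $T$-unit we therefore have $|\phi({\bf e}_{w,k})|_w\ll Q^{t_{w,k}-\beta}$.

Form the field $\mathcal R$ for this new sequence, with $\log Q$ in place of $\ell_n$. The forms $\phi$ define a non-zero $G$-linear map $\phi:G^N\to\mathcal R$, and $\ord_w\ge\beta-t$ on $\phi(E_{w,t})$. Apply Lemma 1 with $W=\phi(G^N)$, $b=0$ and $b_w=t^*-\beta$. Take $W_w(t)=\phi(E_{w,t^*-t})$ for $t\le t^*$, and $W_w(t)=0$ for $t>t^*$. The result is
\[
\theta'\dim W\le\sum_{w\in T}\int_0^\infty\dim\bigl(W/\phi(E_{w,t})\bigr)\,dt .
\]
The kernel of $\phi$ is the zero space of some $U'\supset U$ with $\dim(U'/U)=\dim W$. With $I=I(w,t)$, the integrand equals
\[
\dim\bigl((U+V_I)\cap U'\bigr)-\dim U=\dim(V_I\cap U')-\dim(V_I\cap U).
\]
So $\theta'\dim(U'/U)\le\wt U'-\wt U$, which contradicts \eqref{above}.

Thus $\lambda_N\le1$ for all large $Q$. Since $L_j({\bf e}_{w,k})=0$ unless $t_{w,k}\ge c_{w,j}$, the vectors $\y_i\in O_T^N$ satisfy \eqref{box}. By \eqref{gal}, so do their conjugates over $K$. Let $\omega$ run through a basis of $G/K$ consisting of algebraic integers. The vectors ${\rm Tr}_{G/K}(\omega\y_i)$ lie in $O_S^N$, span $K^N$ and satisfy \eqref{box}. This proves the claim. From now on, $\y_1,\dots,\y_N\in O_S^N$ denote independent vectors satisfying \eqref{box}.

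\pf{Step 4. Points of large height.}For each $v\in S$ choose one place $w$ above $v$. The space $E_{w,t_w}$ is stable under the decomposition group of $w$. So it contains a non-zero vector $\z_v$ whose coordinates lie in $K_v\subset G_w$. We have $L_j(\z_v)=0$ whenever $c_{w,j}>t_w$.

Let $B$ be a large constant, and choose $\rho_v\in K_v$ with $|\rho_v|_w\asymp BQ^{\beta-t_w}$. Write $\rho_v\z_v=\sum_i\zeta_{i,v}\y_i$ with $\zeta_{i,v}\in K_v$. As $O_S$ is cocompact in $\prod_{v\in S}K_v$, there are $\zeta_i\in O_S$ with $\|\zeta_i-\zeta_{i,v}\|_v\ll1$ for all $v\in S$. Put $\y=\sum_i\zeta_i\y_i$. By adding integers between $0$ and $q$ to the $\zeta_i$, we can arrange that $F(\y)\neq0$.

The vector $\y-\rho_v\z_v$ satisfies \eqref{box} at $w$, with constants independent of $B$. So, once $B$ is fixed large enough,
\[
|\y|_w\asymp Q^{\beta-t_w},\qquad|L_j(\y)|_w\ll Q^{\beta-c_{w,j}}\quad(1\le j\le q).
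\]
As $\y$ is defined over $K$, \eqref{gal} shows that this holds for all $w\in T$. Regarding $\y$ as a point of $O_S^{m+1}$ and using \eqref{sumc}, we get
\[
H_S(\y)\asymp Q^{\theta'-\tau},\qquad0<N_S(F(\y))\ll Q^{q(\theta'-1)+\nu_0}.
\]
Let $Q\to\infty$ and then $\theta'\to\theta$. We find $(\theta-\tau)\nu(F)\le\nu_0+q(\theta-1)$. Since $\theta>1$ and $0\le\nu(F)\le q$, \eqref{theta} and \eqref{tau} give
\[
\nu(F_n)\le\nu_0+q(\theta-1)+q\tau\le\nu_0+9qC_1\Bigl(\frac1s+s\eta_0\Bigr)
\]
for almost all $n$. This is \eqref{goal} with $C_0=9qC_1$. \hfill Q.E.D.

\pf{Proof of Theorem 2.}It suffices to show that $H_S(\x_n)$ is bounded for infinitely many $n$. If $h(\x_n)\to\infty$, then \eqref{poly} and \eqref{small} give $H_S(\x_n)\le c_2H_S(\x_n)^{4/5}$ for large $n$, and we are done.

Otherwise, by Northcott's theorem, $\x_n=t_n\x_0$ for infinitely many $n$, with $t_n\in K^*$ and a fixed $\x_0\in O_S^{m+1}$. Since $N_S(F_n(\x_0))\ge1$, \eqref{seq} gives $N_S(t_n)^{q-\nu}\le cH_S(\x_0)^\nu$. As $\nu<q$, this bounds $N_S(t_n)$ and hence $H_S(\x_n)$. \hfill Q.E.D.

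\section{Consequences of Theorem 1}
The following two theorems are uniform counterparts of the applications in Section 4 of [GyR]. Implied constants depend only on $q,m,K,S,G$ and on $\delta$ or $\epsilon$.

\head{Theorem 3.}{\sl Let $F$ be as in Theorem 1 and let $0<\delta\le1$. Let $R\in O_S[X_0,\dots,X_m]$ be a polynomial of total degree $d\le\nu(F)-\delta$. Then every $\x\in O_S^{m+1}$ with $F(\x)=R(\x)\ne0$ satisfies
\[
H(1,\x)\ll H_S(F-R)^{7(q+1)C/\delta^2}.
\]}

\pf{Proof.}Put $B=H_S(F-R)$. As $d<q$, we have $\|F-R\|_v=\max(\|F\|_v,\|R\|_v)$. We estimate $R(\x)$ if $\|\x\|_v\ge1$, and $F(\x)$ otherwise. In both cases $\|F(\x)\|_v\ll\|F-R\|_v\|\x\|_v^d$. So $N_S(F(\x))\ll BH_S(\x)^d$, and \eqref{main} with $\epsilon=\delta/2$ gives $H_S(\x)\ll B^{6C/\delta^2}$.

Write $\x=u\x'$ with $u\in O_S^*$ and $H(1,\x')\ll H_S(\x)$. Then $u$ is a zero of the polynomial $F(Y\x')-R(Y\x')$ in $Y$, which has degree $q$ and height $\ll BH_S(\x)^q$. Hence $H(1,\x)\le H(1,u)H(1,\x')\ll BH_S(\x)^{q+1}$. \hfill Q.E.D.

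\head{Theorem 4.}{\sl Let $q>2m$ and $0<\epsilon\le1$. Let $P\in O_S[X]$ have degree $q$ and $q$ distinct zeros in $G$. Let $Q\in O_S[X]$ have degree $m$ and no zero in common with $P$. Then
\[
N_S({\rm Res}(P,Q))\gg H_S(Q)^{q-2m-\epsilon}H(P)^{-mC/\epsilon}.
\]}

\pf{Proof.}Let $P=p_0\prod_i(X-\alpha_i)$. The resultant is the value of
\[
F=p_0^m\prod_i(\alpha_i^mX_0+\alpha_i^{m-1}X_1+\dots+X_m)\in O_S[X_0,\dots,X_m]
\]
at the coefficient vector of $Q$. The factors are in general position, so $\nu(F)\ge q-2m$ by [GyR, Theorem 1]. Also $H(F)\ll H(P)^m$. Now apply \eqref{main}. \hfill Q.E.D.

\section{Some generalizations}
We now drop the assumption that $F$ splits into linear factors. Let $F\in O_S[X_0,\dots,X_m]$ be any form of degree $q$. Write $F=fQ_1\cdots Q_p$, where $f$ is a constant and the $Q_j$ are irreducible forms over $G$, not necessarily distinct, of degrees $d_j$. Put
\[
\nu_G(F)=\min_{\z,\z'\in{\bf P}^m(\Qb)}\ \sum_{j:\ Q_j(\z)Q_j(\z')\ne0}d_j .
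\]

\head{Theorem 5.}{\sl Theorems 1 and 2 hold for all forms of degree $q$ over $O_S$, if $\nu(F)$ is replaced by $\nu_G(F)$ and $C$ by another effectively computable constant depending only on $q$ and $m$.}

\head{Remark 4.}Suppose that $F$ is a product of forms over $G$ of degree at most $d$, at most $N$ of which vanish at any one point. Then $\nu_G(F)\ge q-2Nd$. If the factors have distributive constant at most $\Delta$ in the sense of [Q], one can take $N\le\Delta m$. So the quantity $d\Delta(m/2+1)^2$ in [Q, Theorem 1.1] is replaced by $2md\Delta$.

For factors in general position, $N=m$, and the exponent $q-2md$ is sharp when $\#S\ge2$. To see this, take $d$-th powers of more than $2m$ linear forms over $K$ in general position. Let $m$ of them vanish at $\z$ and $m$ others at $\z'$, and use the points $\z+u\z'$ with $u\in O_S^*$.

\head{Remark 5.}For $G=K$, Theorem 5 imposes no condition on splitting fields. For example, Theorem 4 holds with $q-2md$ in place of $q-2m$ for all squarefree $P$ whose irreducible factors over $K$ have degree at most $d$.

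\bigskip
The function $\Phi$ below is a version of the Hilbert weight of Evertse and Ferretti [EF 1]. Inequality \eqref{inc} is a counterpart, for moving forms, of a case of [RW, Lemma 2.1]. The analytic model of the exponent is the theorem of Eremenko and Sodin [ES]. The truncation procedure at the end resembles the counting algorithm of [MG].

\pf{Proof of Theorem 5.}Enlarging $G$ cannot decrease $\nu_G(F)$. We begin as in the proof of Theorem 1, with the same $\ell_n,\nu_0,\eta_0,\xi_w$, and with each $Q_j$ having leading coefficient $1$. It suffices to prove \eqref{goal} with $\nu_G(F_n)$ in place of $\nu(F_n)$.

Let $\mathcal N$ be the family of all $I\subset\{1,\dots,p\}$, including $\emptyset$, for which the $Q_j$ with $j\in I$ have a common zero in ${\bf P}^m(\Qb)$. The data $p$, $d_j$ and $\mathcal N$ are the same for almost all $n$. With $d(I)=\sum_{j\in I}d_j$, put
\[
\Lambda=\max_{I,I'\in\mathcal N}d(I\cup I')=q-\nu_G(F).
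\]

Let $D=(m+1)q$. By Macaulay's theorem, if $J\notin\mathcal N$, then each monomial of degree $D$ in $X_0,\dots,X_m$ has a representation
\begin{equation}\label{mac}
\sum_{j\in J}P_jQ_j\quad\text{with forms $P_j$ of degree }D-d_j .
\end{equation}
Let $a_1,\dots,a_r$ be the coefficients of the $Q_j$ and of all these $P_j$, the latter chosen by Cramer's rule. Then \eqref{C1} holds with a controlled $C_1\ge D$. Define $\alpha_w$ and $\alpha$ as before, and define $\uu_w=(u_{w,j})\in{\bf R}^p_{\ge0}$ by
\[
d_ju_{w,j}=\max\bigl(0,\ \ord_wQ_j(\x)+d_j\xi_w-\alpha_w\bigr).
\]
The support of $\uu_w$ belongs to $\mathcal N$, since otherwise \eqref{mac} would give $\ord_wx_i^D>-D\xi_w$ for all $i$. Moreover
\begin{equation}\label{ordQ}
\ord_wQ_j(\x)\ge d_j(u_{w,j}-\xi_w)-\alpha_w .
\end{equation}
By the product formula, $\sum_{w\in T}\ord_wQ_j(\x)\le\alpha$. Combining this with \eqref{ordQ}, and arguing as for \eqref{sumc}, we get
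\begin{equation}\label{sums}
\sum_{w\in T}u_{w,j}\le1+\eta,\qquad\sum_{w,j}d_ju_{w,j}\ge q-\nu_0-q\eta .
\end{equation}

Let $s\ge C_0:=10q(q+1)C_1$ be an integer. Consider the formal monomials $Q_1^{b_1}\cdots Q_p^{b_p}X_0^{e_0}\cdots X_m^{e_m}$ of total degree $s$ in the $X_i$. For $\uu\in{\bf R}^p_{\ge0}$, give such a monomial the weight $\sum_ju_jd_jb_j$. Let $M(\uu,t)$ be the span of the values at $\x$ of the monomials of weight at least $t$. Put $W(\uu,t)=A_{s^2+2s}M(\uu,t)$. The space $W=W(\uu,0)$ is non-zero and independent of $\uu$. Define
\[
\Phi(\uu)=\frac1{s\dim W}\int_0^\infty\dim W(\uu,t)\,dt .
\]
The integral is the largest total weight of a basis of $W$ chosen from the generators just described. So $\Phi$ is a maximum of linear forms with non-negative coefficients. It is therefore monotone, homogeneous and subadditive, and $\Phi(\uu)\le\max_ju_j$.

By \eqref{ordQ}, Lemma 1 applies to $W_w(t)=W(\uu_w,t)$ with $b_w=s\xi_w+(s^2+3s)\alpha_w$ and $b=(s^2+3s)\alpha$. It gives
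\begin{equation}\label{Theta}
\sum_{w\in T}\Phi(\uu_w)\le\Theta:=1+(s+3)\eta .
\end{equation}

Next let $J\notin\mathcal N$, let $\uu$ be supported in $J$, and let $t'\ge0$. In any monomial, expand the $Q_j$ with $j\notin J$. Then use \eqref{mac} repeatedly until $e_0+\dots+e_m<D$. This introduces at most $2s$ factors $a_i$ and lowers no $b_j$ with $j\in J$. Writing ${\bf 1}_J$ for the indicator vector of $J$, we get
\[
A_{s^2}M(\uu,t)\subset W\bigl(\uu+t'{\bf 1}_J,\ t+t'(s-D)\bigr)\qquad(t\ge0).
\]
By Lemma 2, the left side has dimension at least $(1-2r/s)\dim W(\uu,t)$. We integrate, using the case $t=0$ on the interval $[0,t'(s-D)]$. With $\vartheta=3C_1/s$, the result is
\begin{equation}\label{inc}
\Phi(\uu+t'{\bf 1}_J)\ge(1-\vartheta)\bigl(\Phi(\uu)+t'\bigr).
\end{equation}

For $\z\in{\bf R}_{\ge0}^p$ let $t(\z)$ be the least $t\ge0$ with $\{j:z_j>t\}\in\mathcal N$. Let $\z^*$ have coordinates $\max(z_j-t(\z),0)$. Both depend continuously on $\z$, because $t(\z)$ is the largest of $0$ and the numbers $\min_{j\in J}z_j$ with $J\notin\mathcal N$. If $t(\z)>0$, then $J=\{j:z_j\ge t(\z)\}\notin\mathcal N$ and $\z\ge\z^*+t(\z){\bf 1}_J$. So in all cases \eqref{inc} yields
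\begin{equation}\label{trunc}
\Phi(\z)\ge\Phi(\z^*)+t(\z)-\vartheta\max_jz_j .
\end{equation}

Apply Carath\'eodory's theorem to the cone in ${\bf R}^{p+1}$ spanned by the vectors $(\uu_w,\Phi(\uu_w))$. By \eqref{sums} and \eqref{Theta}, there are ${\bf v}_1,\dots,{\bf v}_{p+1}$, each a non-negative multiple of some $\uu_w$, with
\[
\sum_i{\bf v}_i=\Theta^{-1}\sum_w\uu_w\le(1,\dots,1),\qquad\sum_i\Phi({\bf v}_i)\le1 .
\]
For $\z\in[0,2]^p$ put $\z_0=\z^*$, and for $i=1,\dots,p+1$ put
\[
\z_i=(\z_{i-1}+{\bf v}_i)^*,\qquad t_i=t(\z_{i-1}+{\bf v}_i).
\]
The map $\z\mapsto(\min(2,z_{p+1,j}))_j$ is a continuous map of the cube to itself. By Brouwer's theorem we may take $\z$ to be a fixed point. Then the support of $\z$ is in $\mathcal N$, so $\z_0=\z\le\z_{p+1}$. All coordinates which occur are at most $3$. Adding the inequalities \eqref{trunc} for the vectors $\z_{i-1}+{\bf v}_i$, and using subadditivity and $\Phi(\z_0)\le\Phi(\z_{p+1})$, we get
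\[
\sum_it_i\le1+3(q+1)\vartheta<2 .
\]

Let $I_0=\{j:z_j=2\}$. By the last inequality, $I_0$ lies in the support of every $\z_i$. For $j\notin I_0$ we have $z_{p+1,j}=z_{0,j}$. So $\sum_iv_{i,j}$ equals the total amount removed from the $j$-th coordinate. At step $i$ this amount is at most $t_i$. It is zero unless $j$ lies in the support of $\z_{i-1}$ or of ${\bf v}_i$. The union $I$ of these two supports contains $I_0$ and has $d(I)\le\Lambda$. For $j\in I_0$ we use $\sum_iv_{i,j}\le1$. Therefore
\[
\sum_{i,j}d_jv_{i,j}\le d(I_0)+\bigl(\Lambda-d(I_0)\bigr)\sum_it_i\le\Lambda\bigl(1+3(q+1)\vartheta\bigr).
\]
Together with \eqref{sums} and $\Lambda\le q$, this gives
\[
q-\nu_0-q\eta\le\Lambda\Theta\bigl(1+3(q+1)\vartheta\bigr)\le\Lambda+\frac{9q(q+1)C_1}s+8qs\eta .
\]
Hence $q-\Lambda\le\nu_0+C_0(1/s+s\eta_0)$, which is the required form of \eqref{goal}. The analogues of \eqref{poly} and of Theorem 2 follow as before. \hfill Q.E.D.

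\section{References}
\begingroup\parindent=0pt\parskip=2mm

[BG] E. Bombieri and W. Gubler, {\sl Heights in Diophantine Geometry}, Cambridge University Press, 2006.

[BV] E. Bombieri and J. Vaaler, {\sl On Siegel's lemma}, Invent. Math., 73(1983), 11--32.

[CR] Z. Chen and M. Ru, {\sl Integer solutions to decomposable form inequalities}, J. Number Theory, 115(2005), 58--70.

[DM] H. Derksen and V. Makam, {\sl Polynomial degree bounds for matrix semi-invariants}, Adv. Math., 310(2017), 44--63.

[EF 1] J.H. Evertse and R.G. Ferretti, {\sl Diophantine inequalities on projective varieties}, Int. Math. Res. Not., 2002, 1295--1330.

[EF 2] J.H. Evertse and R.G. Ferretti, {\sl A further improvement of the Quantitative Subspace Theorem}, Ann. of Math., 177(2013), 513--590.

[ES] A. Eremenko and M. Sodin, {\sl The value distribution of meromorphic functions and meromorphic curves from the point of view of potential theory}, St. Petersburg Math. J., 3(1992), 109--136.

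[FW] G. Faltings and G. W\"ustholz, {\sl Diophantine approximations on projective spaces}, Invent. Math., 116(1994), 109--138.

[GyR] K. Gy\H ory and M. Ru, {\sl Integer solutions of a sequence of decomposable form inequalities}, Acta Arith., 86(1998), 227--237.

[IQS] G. Ivanyos, Y. Qiao and K.V. Subrahmanyam, {\sl Constructive non-commutative rank computation is in deterministic polynomial time}, Comput. Complexity, 27(2018), 561--593.

[JYY] Q. Ji, Q. Yan and G. Yu, {\sl Subspace theorem for moving hypersurfaces and semi-decomposable form inequalities}, J. Number Theory, 215(2020), 28--51.

[LH] M. Li and Z. Hong, {\sl A weighted subspace theorem for lacunary series and Diophantine exponents of $U_m$-numbers}, arXiv:2612.32818.

[Liu] Y. Liu, {\sl On the problem of integer solutions to decomposable form inequalities}, Int. J. Number Theory, 4(2008), 859--872.

[MG] J. Misra and D. Gries, {\sl Finding repeated elements}, Sci. Comput. Programming, 2(1982), 143--152.

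[Q] S.D. Quang, {\sl Finiteness criteria for the solutions of a sequence of decomposable form inequalities}, arXiv:2501.08607.

[RV] M. Ru and P. Vojta, {\sl Schmidt's subspace theorem with moving targets}, Invent. Math., 127(1997), 51--65.

[RW] M. Ru and Z. Wang, {\sl The Nochka--Cartan theorem for divisors on projective varieties}, arXiv:2612.27923.

[Sch] W.M. Schmidt, {\sl Inequalities for resultants and for decomposable forms}, in: Diophantine Approximation and its Applications, Academic Press, 1973, 235--253.

[Schl] H.P. Schlickewei, {\sl Inequalities for decomposable forms}, Ast\'erisque, 41--42(1977), 267--271.

[V] P. Vojta, {\sl Roth's theorem with moving targets}, Int. Math. Res. Not., 1996, 109--114.

\endgroup
\end{document}
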